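\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\aut}{\G^{aut}(B,\psi)}
\newcommand{\cwpr}{\widehat{\Gamma}\wr_{*}\G^{aut}(B,\psi)}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cc}{\mathscr{C}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{deff}[theorem]{Definition}
\newtheorem{notaz}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[THE FUSION RULES OF $\cwpr$]{A direct proof of the fusion rules for free wreath products by quantum automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a discrete group and let $\psi$ be a $\delta$-form on a C*-algebra $B$ with $4\leq\dim(B)<\infty$. We give a short proof of Pittau's theorem on the irreducible representations and the fusion rules of $\cwpr$. Each irreducible representation is realized on an explicit intersection of kernels in a tensor power of $B$, and the fusion rules are found by applying the multiplication of $B$ to two elementary tensors. Only the general theory of compact quantum groups is assumed. The basis of intertwiners indexed by noncrossing partitions is obtained as a consequence.
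\end{abstract}

\maketitle

\section*{Introduction}

The quantum symmetries of a finite dimensional C*-algebra $B$ with a faithful state $\psi$ form a compact quantum group $\aut$, constructed by Wang in \cite{wan98}. For the uniform measure on $n$ points it is the quantum permutation group $S_n^+$. Banica proved in \cite{ban99,ban02} that $\aut$ has the fusion rules of $SO(3)$ whenever $\psi$ is a $\delta$-form and $\dim(B)\geq 4$. Free wreath products by $S_n^+$ were defined by Bichon in \cite{bic04}. The fusion rules of $\widehat{\Gamma}\wr_*S_n^+$, $n\geq4$, were computed by Banica and Vergnioux \cite{bv09} for cyclic $\Gamma$ and by Lemeux \cite{lem14} for every discrete group. Pittau \cite{pit16} then introduced $\cwpr$, and his main theorem states that the same rules hold for every $\delta$-form, provided that $\dim(B)\geq4$.

The proof in \cite{pit16} has three stages. A linear map is attached to each noncrossing partition, and a composition formula is checked in coordinates. The linear independence of these maps is deduced from Banica's theorem. Finally, the argument of \cite{lem14} is invoked to pass from partitions to fusion rules. A second proof, which allows any compact quantum group in place of $\widehat\Gamma$, was given by Fima and Pittau \cite{fp16}, following Lemeux and Tarrago \cite{lt16}. It also starts from the partition calculus, and then realizes the representation category inside that of a free product with $SU_q(2)$. For $B=\C^n$ one can also use the projective partitions of Freslon and Weber \cite{fw16,fre17}. This again needs the linear independence of the partition maps, which is a substantial result in itself (see \cite{jun19}).

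The proof presented here uses none of these ingredients. To a word $x=(g_1,\dots,g_k)$ over $\Gamma$ we associate the space $H_x$ of those tensors in $B^{\ot k}$ which vanish when two adjacent legs are multiplied, and when $\psi$ is applied to a leg labelled by the unit of $\Gamma$. A commutation rule shows that the only intertwiners between these spaces are the scalars on each of them. What remains is to prove that $H_x\neq0$ and that all the expected summands of a tensor product do occur. Our main observation is that both facts follow in a few lines from the existence of nonzero elements
\[
b,c\in\ker\psi\qquad\text{with}\qquad bc=cb=0 .
\]
This is the only use of the hypothesis $\dim(B)\geq4$. Banica's theorem is not assumed: it is reproved as the case of the trivial group.

Several of our tools have precedents. The appeal to Tannaka-Krein duality is the usual one, as in \cite{ban99,pit16}. The factorization in Proposition \ref{order} is an algebraic form of the through-block decomposition of \cite{fw16}, the work closest to ours in method, and of the triangular decomposition of diagram categories \cite{ss20}. The spaces $H_x$ are analogues of the ranges of the Jones-Wenzl projections, in which alternating elementary tensors were used by Brannan and Collins \cite{bc18} to study entanglement. The passage from a one-letter recursion to a product formula is familiar from the Wick products of free Poisson variables (see \cite{kms07}).

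Section 1 contains the definitions and Section 2 the proof of the theorem. Section 3, which is not needed for this proof, recovers the description of the intertwiners by noncrossing partitions, including linear independence, and explains how the theorem applies to a general faithful state.

\section{The quantum group $\cwpr$}

In this section we fix the notation, state the general results which we assume, and recall the definition of the free wreath product.

All representations are unitary and finite dimensional. For $v\in\mathcal{L}(H)\ot A$ and $w\in\mathcal{L}(K)\ot A$, where $A$ is a unital C*-algebra, we write $v\ot w=v_{13}w_{23}$, and $\Hom(v,w)$ is the space of the maps $T\in\mathcal{L}(H,K)$ with $(T\ot1)v=w(T\ot1)$. We use the following basic facts about compact quantum groups (see \cite{wor98,nt13}).
\begin{itemize}
\item Representations are completely reducible and Schur's lemma holds. An intertwiner $T$ defined on a representation space $E$ gives an equivalence $E\cong\ker T\oplus T(E)$.
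\item If $v,w$ are irreducible and $1\subset v\ot w$, then $w\cong\bar v$.
\item If the coefficients of a family of representations span a dense subspace of the C*-algebra, then every irreducible representation is contained in a member of the family.
\end{itemize}
The only other result needed for the main theorem is Woronowicz's Tannaka-Krein duality \cite{wor88}. The form below is \cite[Theorem 2.3.2]{nt13}, applied to the completion of $\cc$ under direct sums and subobjects.

\begin{theorem}\label{tk}
Let $(V_i)_{i\in I}$ be finite dimensional Hilbert spaces. For a word $x=(i_1,\dots,i_k)$ put $V_x=V_{i_1}\ot\cdots\ot V_{i_k}$, with $V_\emptyset=\C$. Let $\cc(x,y)\subseteq\mathcal{L}(V_x,V_y)$ be linear subspaces, with $\id\in\cc(x,x)$, which are stable under composition, tensor product and adjoint. Suppose that for each $i\in I$ there are $j\in I$, $R\in\cc(\emptyset,(j,i))$ and $\bar R\in\cc(\emptyset,(i,j))$ such that
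\[
(\bar R^*\ot\id)(\id\ot R)=\id_{V_i},\qquad (R^*\ot\id)(\id\ot\bar R)=\id_{V_j}.
\]
Then there is a compact quantum group $\K$ with representations $v(i)$ on $V_i$ whose tensor products $v(x)=v(i_1)\ot\cdots\ot v(i_k)$ satisfy $\Hom(v(x),v(y))=\cc(x,y)$ for all $x,y$.
\end{theorem}

\begin{notaz}
Let $B$ be a finite dimensional C*-algebra, with multiplication $m:B\ot B\to B$ and unit $\eta:\C\to B$, and let $\psi$ be a faithful state on $B$. Adjoints of linear maps refer to the scalar product $\langle s,t\rangle=\psi(t^*s)$, so that $\eta^*=\psi$. As in \cite{pit16}, we call $\psi$ a \emph{$\delta$-form} if $mm^*=\delta\cdot\id$.
\end{notaz}

The unit law and its adjoint give
\begin{equation}\label{unit}
m(\eta\ot\id)=m(\id\ot\eta)=\id=(\psi\ot\id)m^*=(\id\ot\psi)m^*.
\end{equation}
The left multiplication $L_s$ by $s\in B$ has adjoint $L_{s^*}$. Taking adjoints in $m(L_{s^*}\ot\id)=L_{s^*}m$, we get $(L_s\ot\id)m^*=m^*L_s$. This is the first of the two Frobenius relations
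\begin{equation}\label{frob}
(m\ot\id)(\id\ot m^*)=m^*m=(\id\ot m)(m^*\ot\id),
\end{equation}
and the second is its adjoint. It follows that $R=m^*\eta$ satisfies
\begin{equation}\label{conj}
(R^*\ot\id)(\id\ot R)=(\psi\ot\id)m^*m(\id\ot\eta)=\id .
\end{equation}

\begin{deff}[\cite{pit16}]\label{wreath}
Let $\Gamma$ be a discrete group with unit $e$. The C*-algebra of the free wreath product $\G=\cwpr$ is the universal unital C*-algebra $C(\G)$ generated by the coefficients of unitaries $a(g)\in\mathcal{L}(B)\ot C(\G)$, $g\in\Gamma$, subject to
\[
m\in\Hom(a(g)\ot a(h),a(gh))\quad(g,h\in\Gamma),\qquad\eta\in\Hom(1,a(e)).
\]
Its comultiplication is given by $(\id\ot\Delta)(a(g))=a(g)_{12}a(g)_{13}$.
\end{deff}

\begin{remark}\label{dense}
The map $\Delta$ exists because the unitaries $a(g)_{12}a(g)_{13}$ satisfy the same relations. In an orthonormal basis of $B$, the matrix $r$ of the tensor $R(1)$ is invertible by \eqref{conj}, and the relation $R\in\Hom(1,a(g^{-1})\ot a(g))$ reads $a(g)^t=r^{-1}a(g^{-1})^*r$. Hence $a(g)^t$ is invertible and $\G$ is a compact quantum group. The same formula shows that the unital algebra generated by the coefficients of the $a(g)$ is self-adjoint, and therefore dense in $C(\G)$.
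\end{remark}

\section{Irreducible representations and fusion rules of $\cwpr$}

In this section $\psi$ is a $\delta$-form and $\dim(B)\geq4$. We first put the intertwiners in a convenient form, then construct the irreducible representations, and finally decompose their tensor products.

\begin{notaz}
Let $M$ be the set of finite words over $\Gamma$, including the empty word $\emptyset$. Concatenation is denoted by a comma. For $x=(g_1,\dots,g_k)$ we put $a(x)=a(g_1)\ot\cdots\ot a(g_k)$ and we denote by $B_x$ the space $B^{\ot k}$ carrying this representation. In particular $B_\emptyset=\C$ and $a(\emptyset)=1$. We set $\tau(e)=1$ and $\tau(g)=0$ for $g\neq e$.
\end{notaz}

\begin{deff}
The \emph{contractions} of the word $x=(g_1,\dots,g_k)$ are the following intertwiners:
\begin{itemize}
\item for $1\leq i<k$, the map $m_i:B_x\to B_{(g_1,\dots,g_ig_{i+1},\dots,g_k)}$ which multiplies the legs $i$ and $i+1$;
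\item for each $i$ with $g_i=e$, the map $\psi_i:B_x\to B_{(g_1,\dots,g_{i-1},g_{i+1},\dots,g_k)}$ which applies $\psi$ to the leg $i$.
\end{itemize}
We denote by $H_x\subseteq B_x$ the intersection of their kernels, and by $\omega(x)$ the restriction of $a(x)$ to this invariant subspace.
\end{deff}

Thus $H_\emptyset=\C$, $H_e=\ker\psi$, and $H_g=B$ for $g\neq e$. In other words,
\begin{equation}\label{basic}
\omega(\emptyset)=1,\qquad a(g)\cong\omega(g)\oplus\tau(g)1 .
\end{equation}
Whenever we compose contractions and their adjoints, the source and target words are required to match. The empty product is the identity of a word.

\begin{prop}\label{order}
The space $\Hom(a(x),a(y))$ is spanned by the maps $S^*T$, where $z\in M$ and $T:B_x\to B_z$, $S:B_y\to B_z$ are possibly empty products of contractions.
\end{prop}

\begin{proof}
Let $\cc(x,y)\subseteq\Hom(a(x),a(y))$ be the span of all the products of contractions and adjoints of contractions which lead from $x$ to $y$. These spaces are stable under composition, adjoint and tensor product, the last because a contraction tensored with an identity is a contraction. Moreover, $R\in\cc(\emptyset,(g^{-1},g))$ for every $g$. By \eqref{conj}, Theorem \ref{tk} applies and provides $\K$ and $v(g)$. The $v(g)$ satisfy the relations of Definition \ref{wreath}, so a unital $*$-homomorphism $C(\G)\to C(\K)$ sends each $a(g)$ to $v(g)$. Hence $\Hom(a(x),a(y))\subseteq\Hom(v(x),v(y))=\cc(x,y)$.

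It remains to reorder the factors. Let $C,D$ be two contractions of the same word. We claim that $CD^*$ is either a multiple of the identity of a word, or of the form $D'^*C'$ with $C',D'$ contractions. There are four cases.
\begin{enumerate}
\item If $C$ and $D$ act on disjoint sets of legs, then $C$ and $D^*$ can be performed in the opposite order.
\item If $C=D$, we use $mm^*=\delta\cdot\id$ or $\psi\eta=1$.
\item If $\{C,D\}=\{m_i,\psi_j\}$ with $j\in\{i,i+1\}$, then $C$ and $D$ have the same target word, and $CD^*=\id$ by \eqref{unit}.
\item If $\{C,D\}=\{m_i,m_{i+1}\}$, then $CD^*=m_i^*m_i$ by \eqref{frob}. On the letters concerned, the path between $(f,gh)$ and $(fg,h)$ now goes through $(fgh)$ instead of $(f,g,h)$.
\end{enumerate}
In a product, each such substitution lowers the number of pairs of factors in which a contraction stands somewhere to the left of an adjoint. After finitely many steps we reach a multiple of some $S^*T$.
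\end{proof}

The hypothesis on the dimension enters only through the next statement.

\begin{prop}\label{elements}
There are nonzero elements $b,c,d\in\ker\psi$ such that $bc=cb=0$ and $db=b$.
\end{prop}

\begin{proof}
If $B$ has a summand $M_n(\C)$ with $n\geq2$, choose matrix units of this summand in which the density matrix of $\psi$ is diagonal, and take $b=c=e_{12}$. Otherwise $B$ is commutative and contains four nonzero pairwise orthogonal projections $p_1,\dots,p_4$. We then take
\[
b=\psi(p_2)p_1-\psi(p_1)p_2,\qquad c=\psi(p_4)p_3-\psi(p_3)p_4 .
\]
In both cases $d=1-c^*c/\psi(c^*c)$ satisfies $\psi(d)=0$ and $db=b$.
\end{proof}

We fix such elements. Every contraction kills the two \emph{alternating tensors}
\[
b\ot c\ot b\ot\cdots\qquad\text{and}\qquad c\ot b\ot c\ot\cdots .
\]
Therefore the alternating tensors with $k$ legs are nonzero vectors of $H_x$ for every word $x$ of length $k$. For $k=0$ they are understood to be $1\in\C$.

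\begin{prop}\label{irred}
The representations $\omega(x)$, $x\in M$, are irreducible and pairwise inequivalent.
\end{prop}

\begin{proof}
We have just seen that $H_x\neq0$. Let $P_x$ be the orthogonal projection of $B_x$ onto $H_x$. An intertwiner from $\omega(x)$ to $\omega(y)$, extended by zero, is an element $U=P_yUP_x$ of $\Hom(a(x),a(y))$. By Proposition \ref{order}, it is a linear combination of maps $(SP_y)^*(TP_x)$. By the definition of $H_x$ and $H_y$, such a map vanishes unless both $S$ and $T$ are empty products. In that case $x=y$ and the map is $P_x$.
\end{proof}

We come to the central step, the tensor product by a one-letter word.

\begin{prop}\label{letter}
For all $g,h\in\Gamma$ and $y\in M$ we have
\[
\omega(g)\ot\omega(h,y)\cong\omega(g,h,y)\oplus\omega(gh,y)\oplus\tau(gh)\,\omega(y).
\]
\end{prop}

\begin{proof}
The space $E=H_g\ot H_{h,y}$ is the joint kernel of all the contractions of $(g,h,y)$ other than $m_1$. The kernel of $m_1$ on $E$ is therefore $H_{g,h,y}$, and
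\[
E\cong H_{g,h,y}\oplus K,\qquad\text{where } K=m_1(E)\subseteq B_{gh,y}.
\]
We have $m_im_1=m_1m_{i+1}$ for $i\geq1$ (the case $i=1$ is associativity) and $\psi_im_1=m_1\psi_{i+1}$ for $i\geq2$. Hence $K$ is killed by every contraction of $(gh,y)$, except possibly by $\psi_1$ when $gh=e$. In particular $K\subseteq B\ot H_y$.

Let $\zeta=c\ot b\ot\cdots\in H_y$ be the alternating tensor with as many legs as $y$ has letters. Then $b\ot\zeta$ lies in both $H_{h,y}$ and $H_{gh,y}$. Since $d,b^*\in\ker\psi\subseteq H_g$, the tensors $d\ot b\ot\zeta$ and $b^*\ot b\ot\zeta$ lie in $E$. Applying $m_1$, we find
\begin{equation}\label{two}
b\ot\zeta\in K,\qquad b^*b\ot\zeta\in K.
\end{equation}
The first vector shows that the invariant subspace $K\cap H_{gh,y}$ is nonzero, so $H_{gh,y}\subseteq K$ by irreducibility.

If $gh\neq e$, it follows that $K=H_{gh,y}$. If $gh=e$, it follows that the intertwiner $\psi_1:K\to H_y$ has kernel $H_{gh,y}$. It sends the second vector in \eqref{two} to $\psi(b^*b)\zeta\neq0$, so it is onto, again by irreducibility. Thus $K\cong H_{gh,y}\oplus H_y$.
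\end{proof}

\begin{deff}
For $x=(g_1,\dots,g_k)$ we set $\bar x=(g_k^{-1},\dots,g_1^{-1})$. The \emph{fusion} of two nonempty words is $(x,g).(h,y)=(x,gh,y)$.
\end{deff}

The main theorem of \cite{pit16} is now a formal consequence of Propositions \ref{irred} and \ref{letter}.

\begin{theorem}\label{main}
Let $\Gamma$ be a discrete group and let $\psi$ be a $\delta$-form on a finite dimensional C*-algebra $B$ with $\dim(B)\geq4$. The $\omega(x)$, $x\in M$, form a complete family of pairwise inequivalent irreducible representations of $\cwpr$. They satisfy $\omega(g)\cong a(g)\ominus\tau(g)1$, $\overline{\omega(x)}\cong\omega(\bar x)$ and
\begin{equation}\label{fusion}
\omega(x)\ot\omega(y)\cong\bigoplus_{\substack{x=u,t\\ y=\bar t,v}}\omega(u,v)\ \oplus\bigoplus_{\substack{x=u,t\\ y=\bar t,v\\ u\neq\emptyset,\ v\neq\emptyset}}\omega(u.v).
\end{equation}
\end{theorem}

\begin{proof}
Write $[x]$ for the class of $\omega(x)$ in the representation ring. We first prove that, for all $x,y\in M$ and $g,h\in\Gamma$,
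\begin{equation}\label{rec}
[x,g][h,y]=[x,g,h,y]+[x,gh,y]+\tau(gh)[x][y].
\end{equation}
Fix $h$ and $y$, and let $F(x,g)$ be the left side minus the right side, regarded as a function of the nonempty word $(x,g)$. Proposition \ref{letter} says that $F$ vanishes on words of length one. Multiplying by $[f]$, $f\in\Gamma$, and using the same proposition term by term, we obtain
\begin{align*}
[f]F(g)&=\big([f,g]+[fg]+\tau(fg)\big)[h,y]\\
&\qquad-\big([f,g,h,y]+[fg,h,y]+\tau(fg)[h,y]\big)\\
&\qquad-\big([f,gh,y]+[fgh,y]+\tau(fgh)[y]\big)-\tau(gh)[f][y]\\
&=F(f,g)+F(fg).
\end{align*}
So $F$ vanishes on words of length two. Next, in each of the four terms of $F(f',x,g)$ the leftmost word begins with $f',x$. Proposition \ref{letter} therefore gives
\[
[f]F(f',x,g)=F(f,f',x,g)+F(ff',x,g)+\tau(ff')F(x,g).
\]
By induction on the length, $F=0$, which proves \eqref{rec}.

Formula \eqref{fusion} is trivial if one of the two words is empty. For two words $(x,g)$ and $(h,y)$, its summands with $t=\emptyset$ are the first two terms on the right of \eqref{rec}. Summands with $t\neq\emptyset$ occur only if $gh=e$. In that case, deleting the last letter of $t$ identifies them with the summands of \eqref{fusion} for $x$ and $y$. Hence \eqref{fusion} follows from \eqref{rec} by induction.

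The formula for $\omega(g)$ is \eqref{basic}. Together with \eqref{fusion}, it shows that each $a(x)$ is a direct sum of representations $\omega(z)$. By Remark \ref{dense}, the coefficients of the $a(x)$ span a dense subspace of $C(\G)$, so there are no other irreducible representations. Finally, taking $y=\bar x$ and $t=x$ in \eqref{fusion} gives $1\subset\omega(x)\ot\omega(\bar x)$, whence $\overline{\omega(x)}\cong\omega(\bar x)$.
\end{proof}

\section{Further properties of $\cwpr$}

We end by showing how the other representation theoretic results of \cite{pit16} fit into this approach.

\subsection{Intertwiners and noncrossing partitions}

We keep the hypotheses of Theorem \ref{main}.

\begin{notaz}
For $x=(g_1,\dots,g_k)$, let $NC(x)$ be the set of noncrossing partitions $p$ of $\{1,\dots,k\}$ such that $\prod_{i\in V}g_i=e$ for every block $V$ of $p$. Products over a block are taken in increasing order. For $p\in NC(x)$ define $T_p:B_x\to\C$ by
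\[
T_p(s_1\ot\cdots\ot s_k)=\prod_{V\in p}\psi\Big(\prod_{i\in V}s_i\Big).
\]
\end{notaz}

\begin{prop}\label{nc}
The maps $T_p$, $p\in NC(x)$, form a basis of $\Hom(a(x),1)$.
\end{prop}

\begin{proof}
The empty word has no contractions. By Proposition \ref{order}, $\Hom(a(x),1)$ is thus spanned by the products of contractions from $x$ to $\emptyset$. By induction, each of them is a $T_p$ with $p\in NC(x)$: passing from $T_q$ to $T_qm_i$ doubles the point $i$ within its block, and passing to $T_q\psi_i$ inserts a singleton. So $\Hom(a(x),1)$ is contained in the span of the $T_p$, and it suffices to show that its dimension is $|NC(x)|$.

This dimension is the coefficient of $[\emptyset]$ in $([g_1]+\tau(g_1))\cdots([g_k]+\tau(g_k))[\emptyset]$. We expand the product from the right, using
\begin{align*}
([g]+\tau(g))[\emptyset]&=\tau(g)[\emptyset]+[g],\\
([g]+\tau(g))[h,y]&=\tau(g)[h,y]+[g,h,y]+[gh,y]+\tau(gh)[y].
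\end{align*}
At the same time we build a partition by reading the points $k,\dots,1$ and keeping a stack of unfinished blocks. The current word records, from the top of the stack downwards, the product of the letters already placed in each of these blocks. The four terms above correspond, in order, to the following choices for the new point: it is a singleton, which requires its letter to be $e$; it begins a new unfinished block; it joins the top block and leaves it unfinished; it joins the top block and finishes it, which requires the product to be $e$. A partition is noncrossing exactly when no point joins an unfinished block other than the top one. Hence the sequences of choices ending with an empty stack are in bijection with $NC(x)$.
\end{proof}

\begin{remark}
Frobenius reciprocity with respect to $R$ identifies $T\in\Hom(a(x),a(y))$ with the functional $\varphi\in\Hom(a(\bar y,x),1)$ given by
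\[
\varphi(t_l^*\ot\cdots\ot t_1^*\ot s_1\ot\cdots\ot s_k)=\langle T(s_1\ot\cdots\ot s_k),t_1\ot\cdots\ot t_l\rangle .
\]
The basis of Proposition \ref{nc} then becomes the family of maps attached in \cite{pit16} to the noncrossing partitions decorated by $x$ and $y$.
\end{remark}

\subsection{The case of a general state}

An arbitrary faithful state is reduced to $\delta$-forms by a free product decomposition. The result and the argument are from \cite{pit16}, and we include them for completeness.

By \eqref{frob}, the positive operator $mm^*$ commutes with left and right multiplications. Its eigenspaces $B^{(1)},\dots,B^{(n)}$ are therefore ideals, and $B$ is their direct sum. Rescaling a scalar product only rescales $m^*$, so the normalized restriction $\psi^{(i)}$ of $\psi$ to $B^{(i)}$ is a $\delta_i$-form for some $\delta_i>0$.

\begin{prop}
For every faithful state $\psi$, the quantum group $\cwpr$ is the free product of the quantum groups $\widehat\Gamma\wr_*\G^{aut}(B^{(i)},\psi^{(i)})$, $1\leq i\leq n$.
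\end{prop}

\begin{proof}
Since $mm^*\in\Hom(a(g),a(g))$, we have $a(g)=\bigoplus_ia_i(g)$ with $a_i(g)$ acting on $B^{(i)}$. The multiplication vanishes on $B^{(i)}\ot B^{(j)}$ for $i\neq j$, and the unit of $B$ is the sum of the units of the $B^{(i)}$. Hence a block diagonal family satisfies the relations of Definition \ref{wreath} if and only if, for each $i$, its $i$-th blocks satisfy these relations for $(B^{(i)},\psi^{(i)})$. So $C(\G)$ has the universal property of the unital free product, and the comultiplications agree on the coefficients of the $a_i(g)$.
\end{proof}

By \cite{wan95}, the nontrivial irreducible representations of a free product are the alternating tensor products of nontrivial irreducible representations of the factors, and its fusion rules are determined by those of the factors. Theorem \ref{main} thus gives the fusion rules for every faithful state such that $\dim(B^{(i)})\geq4$ for all $i$.

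\end{document}
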